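\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\dd}{\partial}
\newcommand{\db}{\bar\partial}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Self-shrinking two-spheres]{A Hopf--Bernstein theorem for self-shrinking two-spheres in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study self-shrinkers $X:\Sph^2\to\R^N$ of the mean curvature flow. If some linear projection of $X$ to $\R^4$ is an immersion nowhere tangent to the rays from the origin, we show that $X$ is a round sphere. In particular, a self-shrinking two-sphere in $\R^4$ with nowhere vanishing mean curvature vector is round, and so is every self-shrinking graph over $\Sph^2$, whatever its slope and codimension.
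\end{abstract}

\maketitle

\section{Introduction}

An immersion $X:\Sigma\to\R^N$ is called a \emph{self-shrinker} if its mean curvature vector $H$ and the normal part $X^\perp$ of its position vector satisfy
\begin{equation}\label{shr}
H=-\tfrac12X^\perp .
\end{equation}
Equivalently, $\sqrt{-t}\,X$ moves by mean curvature for $t<0$. We call a self-shrinking surface \emph{round} if $X$ is a diffeomorphism onto the sphere of radius $2$, centred at the origin, in a three-dimensional linear subspace.

Huisken \cite{Hu} proved that a closed mean convex self-shrinking hypersurface of dimension at least two is a sphere. In higher codimension the analogue of strict mean convexity is the condition that $H$ has no zeros. Smoczyk \cite{Sm} showed that a closed self-shrinker of dimension at least two is a minimal submanifold of a sphere if and only if $H$ has no zeros and $H/|H|$ is parallel in the normal bundle. The second condition cannot be omitted in general, as products of Abresch--Langer curves \cite{AL} in $\R^4$ show. These examples are tori. To our knowledge it has remained open whether the condition is needed for two-spheres in $\R^4$, although we have not seen this formulated as a conjecture.

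The known uniqueness theorems for self-shrinking two-spheres use other hypotheses. In $\R^3$, Brendle \cite{Br} assumes embeddedness, and Alencar, Silva Neto and Zhou \cite{ASZ} assume a pointwise curvature inequality. Some hypothesis is necessary, by Drugan's immersed example \cite{Dr}. In arbitrary codimension, S.~Wang \cite{SW} assumes that the entropy is at most $4/e+\varepsilon$. The situation for graphs is similar. Entire self-shrinking graphs of codimension one are flat \cite{LW}, but the results in higher codimension restrict the slope \cite{DXY} or the Jacobian \cite{Zh}.

In this note we answer the question above, and we prove a Bernstein theorem for graphs over the sphere without any such restriction. Say that a map $F:\Sigma\to\R^d$ of a surface is \emph{transverse to the rays} if $F$, $dF(e_1)$, $dF(e_2)$ are linearly independent at each point, where $e_1,e_2$ is a basis of the tangent plane.

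\begin{thmA}
Let $X:\Sph^2\to\R^N$ be a self-shrinker. Suppose that $\pi\circ X$ is transverse to the rays for some linear map $\pi:\R^N\to\R^4$. Then $X$ is round. In particular, $X$ is round in each of the following cases:
\begin{enumerate}
\item[(a)] $N=4$ and $H$ has no zeros;
\item[(b)] $N=4$ and the second fundamental form satisfies $|A|\le C|H|$ for some constant $C$, for example if the Gauss curvature is non-negative;
\item[(c)] $N$ is arbitrary and $X(p)=(r(p)\,p,\,u(p))$ for smooth maps $r:\Sph^2\to(0,\infty)$ and $u:\Sph^2\to\R^{N-3}$, where $\Sph^2\subset\R^3$ is the unit sphere.
\end{enumerate}
\end{thmA}

The hypotheses are sharp. Every minimal surface of a sphere of radius $2$ about the origin is a self-shrinker transverse to the rays. The Veronese immersion of $\Sph^2$ therefore shows that $\R^4$ cannot be replaced by $\R^5$. Lawson's surfaces \cite{La} show that $\Sph^2$ cannot be replaced by a closed orientable surface of positive genus.

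When $H$ does vanish, its zeros can be counted.

\begin{thmB}
Let $X:\Sigma\to\R^4$ be a closed connected self-shrinking surface that is not contained in a hyperplane. Suppose that $H$ is transverse to the zero section of the normal bundle. Then $H$ has at least $2\chi(\Sigma)$ zeros. Thus it has at least four zeros on a sphere and at least two on a projective plane.
\end{thmB}

Ancient solutions of the flow in higher codimension are known to be shrinking spheres under a uniform pinching $|A|^2\le c|H|^2$ with $c$ small \cite{RS,LN}. For two-spheres in $\R^4$ with type~I bounds, any constant will do.

\begin{corC}
Let $X_t:\Sph^2\to\R^4$, $t<0$, be a mean curvature flow such that
\[
|A|\le C|H|,\qquad |A|^2\le C/|t|,\qquad \operatorname{Area}(X_t)\le C|t|
\]
for some constant $C$. Then $X_t$ is a family of shrinking round spheres.
\end{corC}

The key point is that all coordinates of a self-shrinker solve one scalar elliptic equation. This property survives linear projections, whereas \eqref{shr} does not. To four solutions that are transverse to the rays we attach a quadratic differential. It need not be holomorphic, but its zeros have positive index, so it vanishes on the sphere.

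This kind of index argument goes back to Hopf \cite{Ho}. Almgren \cite{Al} and Calabi \cite{Ca} used it for minimal spheres, and Almgren's theorem is the case $|X|\equiv2$ of Theorem~A(a). Related topological arguments bound eigenvalue multiplicities on surfaces \cite{Be}; such bounds are applied to self-shrinkers in \cite{SW}. The step from three coordinates to all the others is a smooth-coefficient form of the linearity theorem for homogeneous solutions in $\R^3$, which goes back to Alexandrov; see Han, Nadirashvili and Yuan \cite{HNY}.

\section{Self-shrinking surfaces}

\subsection{Basic facts}
Throughout, $\Sigma$ is a connected oriented surface and all maps are smooth. The Euclidean inner product is extended complex bilinearly. If $z$ is a local conformal coordinate for the induced metric, we write $\dd=\dd/\dd z$ and $\db=\dd/\dd\bar z$.

Let $X^\top=X-X^\perp$, regarded as a vector field on $\Sigma$. Since $\Delta X=H$, equation \eqref{shr} is equivalent to
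\[
\Delta X-\tfrac12\,dX(X^\top)+\tfrac12X=0 .
\]
Consequently every linear image $F=\pi\circ X$ satisfies, in each conformal coordinate, an equation
\begin{equation}\label{lin}
\dd\db F=a\,\dd F+\bar a\,\db F+c\,F .
\end{equation}
Here $a$ is a complex function and $c$ is a real function, and neither depends on $\pi$.

\subsection{The second fundamental form}
Differentiating $X=X^\top+X^\perp$ and taking normal components, we get
\begin{equation}\label{dperp}
\nabla^\perp_vX^\perp=-A(v,X^\top),\qquad\text{so}\qquad
\nabla^\perp_vH=\tfrac12A(v,X^\top).
\end{equation}
The vector $A(\dd,\db)$ is a positive multiple of $H$, and the Gauss equation reads $2K=|H|^2-|A|^2$. By \eqref{shr}, the immersion $X$ is transverse to the rays exactly when $H$ has no zeros.

\subsection{Osculating spaces}\label{osc}
The argument costs nothing extra in higher order, so we let $k\ge2$ be arbitrary. Theorems A and B use only $k=2$.

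Let $F:\Sigma\to\R^{d}$ solve \eqref{lin}. Denote by $O_j(p)\subset\R^d$ the span of $F(p)$ and of the partial derivatives of $F$ at $p$ of order at most $j$. This space does not depend on the coordinates. Differentiating \eqref{lin} gives
\begin{equation}\label{mixed}
\dd^r\db^sF\in O_{r+s-1}\otimes\C\qquad\text{for } r,s\ge1 .
\end{equation}
By induction, $O_{k-1}\otimes\C$ is spanned by the $2k-1$ vectors
\begin{equation}\label{basis}
F,\ \dd F,\ \db F,\ \dots,\ \dd^{k-1}F,\ \db^{k-1}F .
\end{equation}
We call a point \emph{$k$-regular} if these vectors are linearly independent there. Thus $F$ is transverse to the rays if and only if every point is $2$-regular.

Now let $d=2k$. On the open set $U$ of $k$-regular points, $O_{k-1}$ is a hyperplane. Under a holomorphic change of coordinate $z=z(w)$,
\begin{equation}\label{change}
\dd_w^jF\equiv (z')^j\,\dd_z^jF\pmod{O_{j-1}\otimes\C}.
\end{equation}
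Hence the basis
\[
F,\ \operatorname{Re}\dd F,\ \operatorname{Im}\dd F,\ \dots,\ \operatorname{Re}\dd^{k-1}F,\ \operatorname{Im}\dd^{k-1}F
\]
orients $O_{k-1}$ independently of the coordinate. Let $\nu:U\to\R^{2k}$ be the corresponding unit normal, and put
\[
m:=\langle\nu,\dd^kF\rangle .
\]
By \eqref{change}, $Q:=m\,dz^k$ is a section over $U$ of the $k$-th power of the canonical bundle.

\section{Structure equations}

In the first two lemmas $F:\Sigma\to\R^{2k}$ solves \eqref{lin}, and $U$, $\nu$, $m$, $Q$ are as in Section~\ref{osc}.

\begin{lemma}\label{eqs}
In each conformal coordinate on $U$ there is a smooth $\C^{2k}$-valued function $E^*$ such that
\[
\db\nu=-\bar m\,E^*\qquad\text{and}\qquad
\db m=a\,m-\langle E^*,\dd^kF\rangle\,\bar m .
\]
\end{lemma}

\begin{proof}
The bilinear form is non-degenerate on $O_{k-1}\otimes\C$, because this space is the complexification of a real subspace. Let $E^*\in O_{k-1}\otimes\C$ be the vector that pairs to $1$ with $\db^{k-1}F$ and to $0$ with the other vectors in \eqref{basis}.

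Since $|\nu|=1$, the vector $\db\nu$ lies in $O_{k-1}\otimes\C$. For each $E$ in \eqref{basis} we have
\[
\langle\db\nu,E\rangle=-\langle\nu,\db E\rangle .
\]
By \eqref{mixed}, $\db E\in O_{k-1}\otimes\C$ unless $E=\db^{k-1}F$. For that vector the right-hand side equals $-\bar m$. This proves the first identity.

Applying $\dd^{k-1}$ to \eqref{lin} and using \eqref{mixed}, we find
\[
\db\dd^kF\equiv a\,\dd^kF\pmod{O_{k-1}\otimes\C}.
\]
Therefore
\[
\db m=\langle\nu,\db\dd^kF\rangle+\langle\db\nu,\dd^kF\rangle
=a\,m-\bar m\,\langle E^*,\dd^kF\rangle .\qedhere
\]
\end{proof}

The next lemma is an instance of the similarity principle for generalized analytic functions \cite{Ve}. We include the short proof.

\begin{lemma}\label{zeros}
Suppose that $U$ is non-empty and connected. Then one of the following holds:
\begin{enumerate}
\item[(i)] $\nu$ is constant, and $F(U)$ lies in the linear hyperplane $\nu^\perp$;
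\item[(ii)] the zeros of $Q$ in $U$ are isolated, and each has positive index.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be a coordinate disc with closure in $U$. By Lemma~\ref{eqs}, $|\db m|\le C|m|$ on $D$. Hence $\db m=\mu m$, where $\mu$ is the bounded measurable function equal to $\db m/m$ where $m\ne0$ and to $0$ elsewhere.

Let $\omega$ be the Cauchy transform of $\mu$ over $D$. It is continuous, lies in $W^{1,q}(D)$ for every finite $q$, and satisfies $\db\omega=\mu$. Then $\db(e^{-\omega}m)=0$ weakly, so $m=e^\omega h$ with $h$ holomorphic. Thus either $m\equiv0$ on $D$, or its zeros in $D$ are isolated. In the latter case the winding number of $m$ about a zero is the order of vanishing of $h$, which is positive.

Since $U$ is connected, either (ii) holds or $Q\equiv0$. If $Q\equiv0$, then $\db\nu=0$ by Lemma~\ref{eqs}. As $\nu$ is real, it is constant. Finally $\langle\nu,F\rangle=0$ by the definition of $\nu$.
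\end{proof}

We also need the behaviour of $Q$ at a zero of the mean curvature vector.

\begin{lemma}\label{pole}
Let $X:\Sigma\to\R^4$ be a self-shrinker, and let $Q$ be the differential associated with $F=X$ and $k=2$. Suppose that $H$ vanishes transversally at $p$. Then $Q$ is defined and non-zero on a punctured neighbourhood of $p$, and its index at $p$ is $-1$.
\end{lemma}

\begin{proof}
Let $J$ be the rotation by a right angle in the oriented normal bundle. Where $H\neq0$, the hyperplane $O_1$ is spanned by the tangent plane and $X^\perp$. So, up to a fixed sign, $\nu=JX^\perp/|X^\perp|$ and
\[
|X^\perp|\,m=\langle JX^\perp,A(\dd,\dd)\rangle .
\]
Choose a conformal coordinate centred at $p$. At $p$ write $X^\top=\xi\,\dd+\bar\xi\,\db$ and $P=A(\dd,\dd)$. Since $A(\dd,\db)=0$ at $p$, equation \eqref{dperp} gives
\[
X^\perp=-\big(z\xi P+\bar z\bar\xi\bar P\big)+O(|z|^2).
\]
Transversality means that the linear term is an isomorphism onto the normal plane at $p$. Hence $\xi\ne0$, and $P,\bar P$ are linearly independent. The form $\langle J\cdot,\cdot\rangle$ is the area form of the normal plane, so $\langle JP,P\rangle=0$ and $\langle J\bar P,P\rangle\ne0$. Consequently
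\[
|X^\perp|\,m=-\bar\xi\,\langle J\bar P,P\rangle\,\bar z+O(|z|^2),
\]
with a non-zero coefficient of $\bar z$. The lemma follows.
\end{proof}

\section{Proofs of the theorems}

On a closed oriented surface the $k$-th power of the canonical bundle has degree $-k\chi(\Sigma)$. If a section is continuous and non-zero outside a finite set, its indices at the points of this set add up to the degree.

\begin{lemma}\label{span}
Let $X:\Sph^2\to\R^N$ be a self-shrinker, and let $\pi:\R^N\to\R^{2k}$ be linear. Suppose that every point is $k$-regular for $\pi\circ X$. Then $X(\Sph^2)$ spans a linear subspace of dimension $2k-1$, and every point is $k$-regular for $X$.
\end{lemma}

\begin{proof}
Let $F:\Sph^2\to\R^{2k}$ be any solution of \eqref{lin} for which every point is $k$-regular. In case (ii) of Lemma~\ref{zeros}, the indices of the finitely many zeros of $Q$ would have a non-negative sum. But the degree is $-2k$. So case (i) holds: $F$ takes values in a fixed linear hyperplane, which equals $O_{k-1}(p)$ for every $p$.

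Apply this to $\pi\circ X$, and identify the hyperplane with $\R^{2k-1}$. We obtain a linear image $G:\Sph^2\to\R^{2k-1}$ of $X$ whose space $O_{k-1}$ is all of $\R^{2k-1}$ at every point.

Now let $\ell$ be any linear function on $\R^N$. The map
\[
F_\ell=(G,\ell\circ X):\Sph^2\to\R^{2k-1}\times\R
\]
solves \eqref{lin}. Its vectors \eqref{basis} project to those of $G$, so they are linearly independent at every point. By the first paragraph, $F_\ell$ takes values in a fixed linear hyperplane, equal to its space $O_{k-1}$. This hyperplane projects isomorphically onto $\R^{2k-1}$, so it is the graph of a linear function. Hence $\ell\circ X$ is a linear combination of the components of $G$.

It follows that $X=L\circ G$ for a linear map $L:\R^{2k-1}\to\R^N$. The map $L$ is injective, because $G$ is a linear image of $X$ and spans $\R^{2k-1}$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem A]
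By Lemma~\ref{span} with $k=2$, the surface lies in a three-dimensional linear subspace $V$ and is transverse to the rays. Hence $X/|X|$ is a local diffeomorphism onto the unit sphere of $V$, and therefore a diffeomorphism. So $X$ is an embedding, and its mean curvature as a hypersurface of $V$ has no zeros.

Huisken's theorem \cite[Theorem 4.1]{Hu} states that a closed self-shrinking hypersurface of dimension at least two with non-negative mean curvature is a sphere. Equation \eqref{shr} forces this sphere to have centre $0$ and radius $2$. Thus $X$ is round.

In case (a), take $\pi$ to be the identity.

In case (b), equation \eqref{dperp} and compactness give $|\nabla^\perp H|\le C'|H|$. Integrating along paths shows that $H$ vanishes either everywhere or nowhere. There are no closed minimal surfaces in $\R^4$, so case (a) applies. If $K\ge0$, the Gauss equation gives $|A|\le|H|$.

In case (c), let $\pi$ be the projection to the first three coordinates, followed by the inclusion $\R^3\subset\R^4$. The map $p\mapsto r(p)\,p$ is transverse to the rays.
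\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose first that $\Sigma$ is oriented. The zero set $Z$ of $H$ is finite, so the set $U=\Sigma\setminus Z$ of $2$-regular points is connected and dense. Case (i) of Lemma~\ref{zeros} would place $X(\Sigma)$ in a hyperplane. Hence the zeros of $Q$ in $U$ are isolated and have positive indices.

By Lemma~\ref{pole} these zeros do not accumulate at $Z$, so there are finitely many. Denote their indices by $n_1,\dots,n_s$. Each point of $Z$ has index $-1$, and therefore
\[
\#Z=2\chi(\Sigma)+n_1+\dots+n_s\ge2\chi(\Sigma).
\]
If $\Sigma$ is not orientable, apply this to its orientation cover, which doubles both $\#Z$ and $\chi(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Corollary C]
Put $Y_\tau=|t|^{-1/2}X_t$, where $\tau=-\log|t|$. These immersions have uniformly bounded area and second fundamental form. The curvature bound gives a uniform lower bound for the areas of intrinsic balls of a fixed small radius. So the diameters of the $Y_\tau$ are uniformly bounded.

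The speed of $X_t$ is at most $(2C/|t|)^{1/2}$, which is integrable at $t=0$. Thus $X_t$ converges as $t\to0$, and the diameter bound shows that the limit is a point. Take this point as the origin. Integrating the speed from $t$ to $0$ shows that $|Y_\tau|$ is uniformly bounded.

The interior estimates for the flow \cite{AB} bound all covariant derivatives of the second fundamental form of $Y_\tau$. By the compactness theorem for immersions \cite{Bu}, every sequence $Y_{\tau_i}$ has a subsequence that converges smoothly, after reparametrization, to an immersion of $\Sph^2$.

By Huisken's monotonicity formula \cite{Hu}, the bounded function
\[
\Phi(\tau)=\frac1{4\pi}\int_{\Sph^2}e^{-|Y_\tau|^2/4}\,d\mu_\tau
\]
satisfies
\[
\Phi'(\tau)=-\frac1{4\pi}\int_{\Sph^2}\Big|H+\tfrac12Y_\tau^\perp\Big|^2e^{-|Y_\tau|^2/4}\,d\mu_\tau ,
\]
where $H$ now refers to $Y_\tau$. So there are sequences $\tau_i\to+\infty$ and $\tau_i\to-\infty$ along which $\Phi'\to0$. The corresponding subsequential limits are self-shrinking spheres with $|A|\le C|H|$, and they are round by Theorem~A(b).

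Thus $\Phi$ tends to $4/e$ at both ends. Being monotone, it is constant. Every $Y_\tau$ is then a self-shrinker, and hence round. Uniqueness for the flow completes the proof.
\end{proof}

\begin{remark}
Lemma~\ref{span} uses only \eqref{lin}. It therefore holds for every immersed sphere satisfying $H=\varphi X^\perp$ with a smooth function $\varphi$. For general $k$ it shows that a self-shrinking two-sphere spanning $\R^{2k}$ has a point that is not $k$-regular. This is a counterpart of Calabi's theorem \cite{Ca} that minimal two-spheres in round spheres span odd-dimensional linear subspaces.
\end{remark}

\begin{remark}
Compactness is essential in the index count. We do not prove the non-compact analogue of Theorem~A(c), namely that every entire self-shrinking graph over $\R^2$ is a plane in arbitrary codimension. Nor do we decide whether every embedded self-shrinking two-sphere in $\R^4$ is round.
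\end{remark}

\end{document}
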